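\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cC}{\mathcal{C}'}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fS}{\mathfrak{S}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Modular Forms from Theta Gradients]{Modular Forms of Level Two and
Degree Two\\ from Theta Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

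\begin{abstract}
Cl\'ery and van der Geer identified the ring of vector-valued Siegel modular
forms of degree two and level two with a ring of covariants of six linear
forms, cut out by ten order conditions. We give a short proof that uses no
curves, moduli stacks or compactifications. It rests on the first order
expansion of theta series along the diagonal and on a divisibility lemma for
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A ring of modular forms can often be embedded in a ring of invariants, where it
is easier to compute. For scalar-valued Siegel modular forms of degree $2$ this
goes back to Igusa \cite{Igusa1964,Igusa1967}. Cl\'ery, Faber and van der Geer
\cite{CFG1,CFG2} embedded the vector-valued forms of level $1$ in the
covariants of a binary sextic and determined which covariants give holomorphic
forms. Recently Cl\'ery and van der Geer \cite{CvdG} treated level $2$, where
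the sextic is replaced by its six linear factors. The aim of this note is a
simpler proof of their result.

We work over $\CC$. Let $\cR=\oplus_{j,k}M_{j,k}(\Gamma_2[2])$ be the ring of
vector-valued modular forms of degree $2$ and level $2$. Let $G_1,\ldots,G_6$
be the gradients of the odd theta functions and $\chi_5$ the product of the
even theta constants. On the Siegel modular threefold of level $2$ the divisor
of $\chi_5$ has ten components $H_\pi$, indexed by the partitions $\pi$ of
$\{1,\ldots,6\}$ into two triples. Let $\cC=\oplus_{d,b}\,\cC_{d,b}$ be the
ring of covariants of six binary linear forms that have the same degree $d$ in
each of the six, where $b$ is the order. Each $\pi$ defines a valuation $w_\pi$
on $\cC$, see Definition~\ref{def-w}.

\begin{theorem}[Cl\'ery--van der Geer]\label{main}
For $C\in\cC_{d,b}$ put $\nu(C)=C(G_1,\ldots,G_6)/\chi_5^d$.
\begin{enumerate}
\item[(i)] This defines an injective, $\fS_6$-equivariant ring homomorphism
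$\nu:\cC\to\cR[1/\chi_5]$, and $\nu(C)$ has weight $(b,d-b/2)$.
\item[(ii)] For $C\neq0$ we have $\ord_{H_\pi}\nu(C)=w_\pi(C)-d$ for all $\pi$.
\item[(iii)] The image of $\nu$ contains $\cR$.
\end{enumerate}
Hence there is a unique homomorphism $\mu:\cR\to\cC$ with
$\nu\circ\mu=\mathrm{id}$, and it gives isomorphisms
$$
M_{b,\,d-b/2}(\Gamma_2[2])\cong
\{C\in\cC_{d,b}: w_\pi(C)\geq d\ \text{ for all }\pi\}\,.
$$
\end{theorem}

In \cite{CvdG} the map $\mu$ comes first. It is obtained from the Torelli map
and a presentation of the moduli of curves of genus $2$ as a quotient stack.
The substitution $\nu$ is found from divisor classes on the projectivized Hodge
bundle over a compactification, and (ii) is proved by degenerating admissible
double covers.

Here we start from $\nu$ and stay on the upper half space. Part (i) comes from
the theta transformation formula, and (ii) is read off from the term linear in
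$\tau_{12}$ of the theta series. Then (ii) drives the proof of (iii). It
supplies enough scalar-valued forms for an induction on the weight, and linear
algebra puts every vector-valued form in the image of $\nu$ up to a power of
$\chi_5$. A lemma on polynomials in four variables removes that power. We use
no structure theorem or dimension formula in degree $2$. The classical facts
that we assume are listed in Section~\ref{sec-theta}.

Several ideas are borrowed. The induction by restricting to the diagonal and
dividing is the method of Freitag \cite{Freitag} and Hammond \cite{Hammond} for
level~$1$; in level~$2$ it recovers a result of Igusa \cite{Igusa1964}. Higher
Taylor coefficients along the diagonal are used in \cite{AI,CFG1,CFG2}, and the
level $1$ form of (ii) is \cite[Theorem~1]{CFG2}. Lemma~\ref{indep} is known
(see \cite{Mahler}), and we include a proof. The closest relative of our
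divisibility lemma is \cite[Corollary~3.3]{CvdG3}, which concerns scalar-valued
hyperelliptic forms of genus $3$ and is proved by intersection theory on
$\overline{M}_{0,8}$.

\tableofcontents

\section{Theta series and their gradients}\label{sec-theta}

Let $V=\langle x_1,x_2\rangle$. The group $\mathrm{GL}_2$ acts on $V$ through
the columns of coefficients, and hence on the space $\Sym^jV$ of binary forms
of degree $j$. Put $\Gamma_2=\mathrm{Sp}(4,\ZZ)$ and
$\Gamma_1=\mathrm{SL}(2,\ZZ)$, and let $\Gamma_g[2]$ be the principal
congruence subgroup of level $2$. For $\gamma\in\Gamma_2$ with lower blocks
$\gamma_3,\gamma_4$ and $\tau$ in the Siegel upper half space $\fH_2$ we write
$A=\gamma_3\tau+\gamma_4$. Then $M_{j,k}(\Gamma_2[2])$ consists of the
holomorphic maps $F:\fH_2\to\Sym^jV$ that are fixed by all
$\gamma\in\Gamma_2[2]$ under
$$
(F|\gamma)(\tau)=\det(A)^{-k}A^{-1}F(\gamma\tau)\,.
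$$
It is zero for odd $j$, as $-1\in\Gamma_2[2]$. We write $M_k$ for $M_{0,k}$ and
$S_k$ for the cusp forms in $M_k$. We put
$\tau=\left(\begin{smallmatrix}\tau_1&t\\ t&\tau_2\end{smallmatrix}\right)$ and
let $\fD$ be the diagonal $t=0$.

Write $\mathbf{e}(x)=\exp(2\pi\sqrt{-1}\,x)$. For $r=0,1,2,3$ let
$(\alpha_r,\beta_r)$ be $(1,1)$, $(0,0)$, $(0,1)$, $(1,0)$ respectively, and
put
$$
\theta_r(\tau_1,z_1)=\sum_{n\in\ZZ+\alpha_r/2}
\mathbf{e}\big(n^2\tau_1/2+n(z_1+\beta_r/2)\big)\,.
$$
In $z_1$ the function $\theta_0$ is odd and the other three are even. A prime
denotes the derivative in $z_1$, and an omitted second argument is $0$. The
functions $\theta_0',\theta_1,\theta_2,\theta_3$ have no zeros on $\fH_1$.

The sixteen theta series $\vartheta_{rs}(\tau,z)$ of degree $2$ are obtained
from the double series $\theta_r(\tau_1,z_1)\theta_s(\tau_2,z_2)$ by
multiplying the term with index $(n_1,n_2)$ by $\mathbf{e}(n_1n_2t)$. With
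$\kappa=1/(2\pi\sqrt{-1})$ this gives
\begin{equation}\label{expansion}
\vartheta_{rs}(\tau,z)=\theta_r(\tau_1,z_1)\,\theta_s(\tau_2,z_2)
+\kappa\,t\,\theta_r'(\tau_1,z_1)\,\theta_s'(\tau_2,z_2)+O(t^2)\,.
\end{equation}
We number the six odd ones in the order $01,02,03,10,20,30$ and let
$G_1,\ldots,G_6:\fH_2\to V$ be their gradients
$x_1\,\partial\vartheta/\partial z_1+x_2\,\partial\vartheta/\partial z_2$ at
$z=0$. The ten even characteristics correspond to the partitions $\pi$, the
characteristic being the sum of the odd ones in either triple. We write
$\vartheta_\pi$ for the theta constants and $\chi_5=\prod_\pi\vartheta_\pi$.
The partition $\pi_0=(123)(456)$ belongs to $\vartheta_{00}$.

We use the following classical facts. For (A) see \cite[Chapter~V]{IgusaBook},
for (B) see \cite{Maass}, and for (C) and (D) see \cite{Klingen}. Fact (C) is
\cite[Satz~2]{Freitag}, where it is proved by estimating theta series.

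\begin{enumerate}
\item[(A)] The action on the odd characteristics defines an isomorphism
$\gamma\mapsto\sigma$ from $\Gamma_2/\Gamma_2[2]$ to $\fS_6$. There are eighth
roots of unity $\epsilon_i,\epsilon_\pi$, depending on $\gamma$, with
$$
G_{\sigma(i)}(\gamma\tau)=\epsilon_i\det(A)^{1/2}A\,G_i(\tau),\qquad
\vartheta_{\sigma(\pi)}(\gamma\tau)
=\epsilon_\pi\det(A)^{1/2}\,\vartheta_\pi(\tau)\,.
$$
\item[(B)] The only non-trivial character of $\Gamma_2$ is the sign of
$\sigma$.
\item[(C)] The zero set of $\chi_5$ is the union of the translates $\gamma\fD$
with $\gamma\in\Gamma_2$.
\item[(D)] A form in $M_k(\Gamma_2[2])$ is constant if $k=0$ and zero if $k<0$.
Its Fourier series involves only terms
$\mathbf{e}((m_1\tau_1+nt+m_2\tau_2)/2)$ with $m_1,m_2\geq0$ and
$n^2\leq4m_1m_2$ (the Koecher principle).
\item[(E)] The forms $\theta_1^4,\theta_2^4,\theta_3^4$ of weight $2$ generate
the ring of modular forms on $\Gamma_1[2]$. The ideal of cusp forms is
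generated by one form $\delta$ of weight $6$.
\end{enumerate}

By \eqref{expansion} exactly one even theta constant vanishes on $\fD$, namely
$\vartheta_{\pi_0}$, and it vanishes simply. So by (A) and (C) the divisor
$H_\pi$ of $\vartheta_\pi$ on $\fH_2$ is the sum of the distinct $\gamma\fD$
with $\sigma(\pi_0)=\pi$, each taken once. The subgroup
$\Gamma_1\times\Gamma_1$ and the interchange of the two coordinates preserve
$\fD$, and their images generate the stabilizer of $\pi_0$ in $\fS_6$. Hence
the components of $H_\pi$ form a single $\Gamma_2[2]$-orbit. For a meromorphic
modular form, $\ord_{H_\pi}$ is the least order of its coefficients along any
one of these components.

\begin{lemma}\label{character}
The products $G_1\cdots G_6$ and $\chi_5$ are modular forms on $\Gamma_2$ of
weights $(6,3)$ and $(0,5)$, both with the sign character.
\end{lemma}

\begin{proof}
By (A) they have these weights with some characters. The translation
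$\tau_2\mapsto\tau_2+1$ interchanges $\vartheta_{r1}$ and $\vartheta_{r2}$ and
multiplies $\vartheta_{r0}$ and $\vartheta_{r3}$ by $\mathbf{e}(1/8)$. Four odd
and four even series receive this factor, so both products change sign. Now
use (B).
\end{proof}

For $i=1,2,3$ we define functions on $\fH_1$ by
$$
h_i=\kappa\,\theta_i''/\theta_i=\tfrac12\,\frac{d}{d\tau_1}\log\theta_i^4\,.
$$
Differentiating \eqref{expansion} at $z=0$ we find for $i=1,2,3$ that
\begin{equation}\label{gradients}
\begin{aligned}
G_i&=g_i\,(x_1+u_ix_2), & u_i&=t\,h_i(\tau_2)+O(t^2),\\
G_{i+3}&=g_{i+3}\,(u_{i+3}x_1+x_2), & u_{i+3}&=t\,h_i(\tau_1)+O(t^2),
\end{aligned}
\end{equation}
where $g_1,\ldots,g_6$ are holomorphic and have no zeros on $\fD$.

\begin{lemma}\label{indep}
The functions $h_1,h_2,h_3$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
Suppose that a polynomial $P$ vanishes on the image of $h=(h_1,h_2,h_3)$. Since
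$\theta_i^4$ has weight $2$, an element of $\Gamma_1[2]$ with bottom row
$(m,n)$ moves $h(\tau_1)$ to
$$
(m\tau_1+n)^2\,h(\tau_1)+m(m\tau_1+n)\,(1,1,1)\,.
$$
These bottom rows are Zariski dense in $\CC^2$, as they include all $(2^a,n)$
with $a\geq1$ and $n$ odd. So for every $\tau_1$ the polynomial $P$ vanishes on
the span of $h(\tau_1)$ and $(1,1,1)$. This gives infinitely many planes,
because $(h_1-h_2)/(h_1-h_3)=-16\,\mathbf{e}(\tau_1/2)+\cdots$ is not constant.
Hence $P=0$.
\end{proof}

\section{Covariants of six linear forms}\label{sec-cov}

The space $\cC_{d,b}$ consists of the $\mathrm{SL}_2$-equivariant polynomial
maps $C:V^{\oplus6}\to\Sym^bV$ that are homogeneous of degree $d$ in each of
the arguments $l_1,\ldots,l_6$. It is zero for odd $b$. For
$A\in\mathrm{GL}_2$ we have
\begin{equation}\label{covariance}
C(Al_1,\ldots,Al_6)=\det(A)^{3d-b/2}\,A\,C(l_1,\ldots,l_6)\,.
\end{equation}
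For $\sigma\in\fS_6$ we put
$C^\sigma(l_1,\ldots,l_6)=C(l_{\sigma^{-1}(1)},\ldots,l_{\sigma^{-1}(6)})$. We
write $p_{ij}$ for the determinant of $l_i$ and $l_j$.

\begin{definition}\label{def-w}
Let $S$ be one of the triples of $\pi$. Let $C_\pi(u_1,\ldots,u_6)$ be the
polynomial, with coefficients in $\Sym^bV$, obtained from $C$ by setting
$$
l_i=x_1+u_ix_2\quad(i\in S),\qquad l_i=u_ix_1+x_2\quad(i\notin S)\,.
$$
Then $w_\pi(C)$ is the least total degree in $u_1,\ldots,u_6$ of a monomial of
$C_\pi$.
\end{definition}

This is finite for $C\neq0$, additive on products, and independent of the
choice of $S$ by \eqref{covariance}. By homogeneity it equals the order in $t$
of $C$ at $l_i=a_ix_1+tb_ix_2$ ($i\in S$), $l_i=ta_ix_1+b_ix_2$ ($i\notin S$)
with indeterminates $a_i,b_i$. The latter is the definition used in
\cite{CvdG}.

\begin{example}\label{brackets}
For a product of factors $p_{ij}$, the number $w_\pi$ counts the factors with
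$i$ and $j$ in the same triple of $\pi$. We need three cases.
\begin{enumerate}
\item The invariant $I_5=\prod_{i<j}p_{ij}$ has $d=5$, and $w_\pi(I_5)=6$ for
all $\pi$.
\item The product $T_\pi$ of the six $p_{ij}$ with $i<j$ in the same triple of
$\pi$ has $d=2$. We have $w_\pi(T_\pi)=6$, and $w_{\pi'}(T_\pi)=2$ for
$\pi'\neq\pi$.
\item The invariant $J=I_5/(p_{14}p_{25}p_{36})$ has $d=4$. We have
$w_{\pi_0}(J)=6$, and $w_\pi(J)\geq4$ for all $\pi$.
\end{enumerate}
\end{example}

The next lemma takes the place of all analysis of degenerating curves.

\begin{lemma}\label{divisibility}
If $C\in\cC_{d,b}$ satisfies $w_\pi(C)>d$ for all $\pi$, then $I_5$ divides
$C$.
\end{lemma}

\begin{proof}
The $p_{ij}$ with $i<j$ are irreducible and pairwise coprime. So by symmetry it
suffices to show that $C$ vanishes where $p_{56}=0$. By \eqref{covariance} and
homogeneity this amounts to the vanishing of
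$$
\phi(y_1,\ldots,y_4)=C(x_1+y_1x_2,\ldots,x_1+y_4x_2,\,x_2,\,x_2)\,.
$$
Suppose that $\phi\neq0$, and let $f\in\CC[y_1,\ldots,y_4]$ be the coefficient
of the monomial $x_1^{b-r}x_2^r$ with the least $r$ that occurs in $\phi$.
Covariance under $x_2\mapsto\lambda x_2$ shows that $f$ is homogeneous, say of
degree $e$. Covariance under $x_1\mapsto x_1+\lambda x_2$ shows that $f$ is
unchanged when the same number is added to all four $y_i$.

We have $C_{\pi_0}(u_1,\ldots,u_4,0,0)=u_4^d\,\phi(u_1,u_2,u_3,1/u_4)$. So a
monomial of $f$ of degree $n$ in $y_4$ gives a monomial of $C_{\pi_0}$ of total
degree $(e-n)+(d-n)$, and the hypothesis forces $2n<e$. The same holds for
$y_1,y_2,y_3$ by symmetry. Hence there is an integer $m$ with $2m<e$ such that
$f$ has degree at most $m$ in each variable.

Choose a point $y$ with non-zero coordinates and $f(y)\neq0$. Then
$$
P(s)=\prod_{i=1}^4(1+sy_i)^m\cdot
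f\Big(\frac{y_1}{1+sy_1},\ldots,\frac{y_4}{1+sy_4}\Big)
$$
is a polynomial in $s$ with $P(0)\neq0$. As $s\to\infty$ each argument of $f$
is $1/s+O(s^{-2})$. Subtracting $1/s$ from all four we get
$P(s)=O(s^{4m-2e})$. So $P(s)$ tends to $0$, a contradiction.
\end{proof}

\section{From covariants to modular forms}\label{sec-nu}

We now prove parts (i) and (ii) of Theorem~\ref{main}.

\begin{proposition}\label{order}
For non-zero $C\in\cC_{d,b}$ the form $\nu(C)$ lies in $\cR[1/\chi_5]$, has
weight $(b,d-b/2)$, and satisfies
$$
\nu(C)|\gamma=\nu(C^\sigma)\quad(\gamma\in\Gamma_2),\qquad
\ord_{H_\pi}\nu(C)=w_\pi(C)-d\,.
$$
In particular the ring homomorphism $\nu$ is injective.
\end{proposition}

\begin{proof}
By (A) and Lemma~\ref{character} we have
$\prod_i\epsilon_i=\mathrm{sgn}(\sigma)$. With $G=(G_1,\ldots,G_6)$, formula
\eqref{covariance} then gives
$$
C(G(\gamma\tau))=\mathrm{sgn}(\sigma)^d\det(A)^{6d-b/2}\,
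A\,C^\sigma(G(\tau))\,.
$$
Dividing by $\chi_5(\gamma\tau)^d$ gives the weight and the first formula.

Let $c$ be the homogeneous part of $C_{\pi_0}$ of lowest degree
$w=w_{\pi_0}(C)$. By \eqref{gradients} we have
$$
C(G)=(g_1\cdots g_6)^d\,
\Big(t^w\,c\big(h(\tau_2),h(\tau_1)\big)+O(t^{w+1})\Big)\,.
$$
By Lemma~\ref{indep} the image of $h$ is Zariski dense in $\CC^3$, so
$c(h(\tau_2),h(\tau_1))$ is not identically zero. Since $\chi_5$ vanishes
simply on $\fD$, the order of $\nu(C)$ along $\fD$ is $w-d$. Its order along
$\gamma\fD$ is that of $\nu(C)|\gamma=\nu(C^\sigma)$ along $\fD$, which is
$w_{\pi_0}(C^\sigma)-d=w_{\sigma(\pi_0)}(C)-d$.
\end{proof}

Since $\nu(C)$ is holomorphic outside the $H_\pi$, we obtain the regularity
criterion of \cite{CvdG}.

\begin{criterion}\label{criterion}
For $C\in\cC_{d,b}$ the form $\nu(C)$ is holomorphic on $\fH_2$ exactly when
$w_\pi(C)\geq d$ for all ten $\pi$.
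\end{criterion}

\begin{example}\label{three}
By Example~\ref{brackets} the quotients $\nu(I_5)/\chi_5$ and
$\nu(T_\pi)^2/\vartheta_\pi^8$ are non-zero holomorphic modular forms of weight
$0$, hence constants. So up to non-zero constant factors
\begin{equation}\label{thomae}
\nu(I_5)=\chi_5,\qquad \nu(T_\pi)=\vartheta_\pi^4\,.
\end{equation}
The second identity is a form of Thomae's formula. The first says that the
product of the fifteen determinants $p_{ij}(G)$ is a non-zero constant times
$\chi_5^6$. Likewise $\nu(J)$ is holomorphic of weight $4$ and has order
exactly $2$ along $\fD$.
\end{example}

\begin{remark}
In \cite{CvdG} one substitutes $L_i=s_iG_i$ for $l_i$, where $s_i^{-4}$ is the
product of the ten $p_{ab}(L)$ with $a<b$ and $a,b\neq i$. This gives
$s^dC(G)$ with $s=s_1\cdots s_6$. Multiplying the six conditions we find
$s^{-24}=\prod_{a<b}p_{ab}(G)^4$, so $s$ is a constant multiple of $1/\chi_5$.
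Thus the two definitions of $\nu$ agree up to the $d$th power of a constant.
\end{remark}

\section{From modular forms to covariants}\label{sec-mu}

It remains to prove part (iii). We begin with scalar-valued forms.

\begin{proposition}\label{scalar}
For even $k$ every $F\in M_k(\Gamma_2[2])$ is a polynomial in the
$\vartheta_\pi^4$ and $\nu(J)$. In particular it lies in the image of $\nu$.
\end{proposition}

\begin{proof}
The element $\mathrm{diag}(1,-1,1,-1)$ of $\Gamma_2[2]$ shows that $F$ is even
in $t$. Let $f(\tau_1,\tau_2)\,t^n$ be the leading term of $F$ in $t$. The
group $\Gamma_1\times\Gamma_1$ normalizes $\Gamma_2[2]$, and acts on such
leading coefficients by the slash operator of weight $k+n$ in each variable.
Applying (D) to the translates of $F$ under this group we see that
$$
f\in M_{k+n}(\Gamma_1[2])^{\otimes2},\qquad\text{and}\qquad
f\in S_{k+n}(\Gamma_1[2])^{\otimes2}\quad\text{if } n>0\,.
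$$
The second assertion holds because the Fourier terms with $m_1m_2=0$ do not
involve $t$. In particular, by (E) the leading term of $\nu(J)$ is a non-zero
multiple of $\delta(\tau_1)\delta(\tau_2)\,t^2$.

We use induction on $k$, the case $k<0$ being trivial. The forms
$\vartheta_\pi^4$ with $\pi\neq\pi_0$ restrict on $\fD$ to the nine products
$\theta_r^4(\tau_1)\theta_s^4(\tau_2)$ with $1\leq r,s\leq3$. So by (E) every
element of $M_m(\Gamma_1[2])^{\otimes2}$ is the restriction of a polynomial of
weight $m$ in the $\vartheta_\pi^4$. After subtracting such a polynomial from
$F$ we have $F=O(t^2)$. The coefficient of $t^2$ now lies in
$$
S_{k+2}(\Gamma_1[2])^{\otimes2}
=\delta(\tau_1)\delta(\tau_2)\,M_{k-4}(\Gamma_1[2])^{\otimes2}\,.
$$
After subtracting $\nu(J)$ times another such polynomial we have $F=O(t^4)$.
Then $F$ vanishes to order at least $4$ along $\Gamma_2[2]\,\fD=H_{\pi_0}$. So
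$F/\vartheta_{\pi_0}^4$ lies in $M_{k-2}(\Gamma_2[2])$ and the induction
hypothesis applies.
\end{proof}

\begin{proposition}\label{onto}
Every $F\in M_{j,k}(\Gamma_2[2])$ equals $\nu(C)$ for some
$C\in\cC_{k+j/2,\,j}$.
\end{proposition}

\begin{proof}
We may assume that $F\neq0$, so $j$ is even. The three covariants
$$
l_1^2\,p_{23}^2p_{45}p_{46}p_{56},\qquad l_1l_2\,p_{34}p_{56},\qquad
l_2^2\,p_{13}^2p_{45}p_{46}p_{56}
$$
lie in $\cC$. By taking products we get, for $0\leq r\leq j$, an element $P_r$
of $\cC$ that is $l_1^rl_2^{j-r}$ times a monomial in the $p_{ab}$. By
Example~\ref{three} each $p_{ab}(G)$ divides $\chi_5^6$ in the ring of
holomorphic functions on $\fH_2$. Hence $\nu(P_0),\ldots,\nu(P_j)$ form a basis
of $\Sym^jV$ wherever $\chi_5\neq0$, and we can write
$$
F=\sum_{r=0}^j f_r\,\nu(P_r)\,.
$$
By Cramer's rule all $\chi_5^Nf_r$ are holomorphic for large $N$. Since the
$f_r$ are unique, they transform as scalar-valued modular forms on
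$\Gamma_2[2]$. One of $\chi_5^Nf_r$ and $\chi_5^{N+1}f_r$ has even weight. So
Proposition~\ref{scalar} and \eqref{thomae} put every $\chi_5^{N+1}f_r$, and
therefore $\chi_5^{N+1}F$, in the image of $\nu$.

Now take the least $N\geq0$ for which $\chi_5^NF=\nu(C)$ with $C$ in some
$\cC_{d,j}$. If $N>0$, Proposition~\ref{order} gives $w_\pi(C)-d\geq N>0$ for
all $\pi$. By Lemma~\ref{divisibility} we then have $C=I_5\,C_1$ with
$C_1\in\cC_{d-5,j}$. So $\chi_5^{N-1}F$ is a constant multiple of $\nu(C_1)$,
contrary to the choice of $N$. Hence $N=0$, and comparing weights gives
$d=k+j/2$.
\end{proof}

Propositions~\ref{order} and~\ref{onto} give (i), (ii) and (iii). The map $\mu$
is the restriction of $\nu^{-1}$ to $\cR$, and Criterion~\ref{criterion}
describes its image. This proves Theorem~\ref{main}.

\section{Intermediate levels}

Let $\Gamma$ be a group with $\Gamma_2[2]\subseteq\Gamma\subseteq\Gamma_2$ and
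let $K$ be its image in $\fS_6$. Since $\nu$ is equivariant, taking
$K$-invariants in Theorem~\ref{main} gives
$$
M_{b,\,d-b/2}(\Gamma)\cong
\{C\in(\cC_{d,b})^K: w_\pi(C)\geq d\ \text{ for all }\pi\}\,.
$$
As $w_{\sigma(\pi)}(C)=w_\pi(C^\sigma)$, it suffices to test one partition in
each $K$-orbit. For $K=\fS_6$ and $K=\fS_5$ there is a single orbit. These two
cases are level $1$ and the level of a marked Weierstrass point considered in
\cite{CvdG}.

\end{document}
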